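\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\V}{\mathsf{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Removing Degeneracy from\\ Two-Dimensional LP-type Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
An LP-type problem is nondegenerate if every set of constraints has a unique basis. In 2007, Matou\v{s}ek and \v{S}kovro\v{n} showed that breaking the ties in an LP-type problem may force its combinatorial dimension to grow, and Matou\v{s}ek then showed that it may have to double. It has remained open whether the new dimension can be bounded by any function of the old one.

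We show that it cannot. $(a)$ For every $k$ there is an LP-type problem of dimension two whose nondegenerate refinements all have dimension at least $k$. $(b)$ The same problems can be refined to nondegenerate \emph{violator spaces} of dimension three, so the obstruction lies in the ordering of the values. $(c)$ For a problem of dimension $d$ with $n$ constraints, a nondegenerate refinement of dimension $O(d^2\log n)$ always exists.

\medskip\noindent
\textbf{Keywords:} LP-type Problem, Degeneracy, Violator Space, Hypercube Partition

\section{Introduction}

\paragraph{Degeneracy.}
An LP-type problem \cite{SW} assigns a value $w(G)$ to every subset $G$ of a finite set of constraints, subject to two axioms. A \emph{basis} of $G$ is a minimal subset with the same value, and the \emph{dimension} of the problem is the largest size of a basis. A set can have several bases. For instance, the smallest circle enclosing the corners of a square is determined by either diagonal.

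Several results in the area exclude such ties. Among them are Matou\v{s}ek's algorithm for optimization with few violated constraints \cite{M95}, the tail estimates of G\"artner and Welzl \cite{GW}, and the sharpest bounds on sampling with removal \cite{CGLS}. In geometry one removes ties by perturbing the input. The abstract counterpart is a \emph{nondegenerate refinement}: a new LP-type value function that keeps all strict inequalities of $w$ and has unique bases. The quality of the results just mentioned depends on the dimension, so one would like the refinement to have small dimension too.

\paragraph{Earlier bounds.}
Matou\v{s}ek and \v{S}kovro\v{n} \cite{MS} constructed, for infinitely many $d$, problems of dimension $d$ whose nondegenerate refinements have dimension at least $(1+\varepsilon)d$. (The ``unbounded increase'' in the title of their preliminary version is an additive one, with $d$ growing.) Matou\v{s}ek \cite{M09} improved the factor to $2$ by a topological argument. He also considered a relaxed model, in which sets of a special value $-\infty$ are exempt from the locality axiom, and showed that there the increase is unbounded already for $d=2$.

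For problems that satisfy the axioms on all sets, the factor $2$ is, to our knowledge, the best known lower bound. This leaves the main question open:
\begin{quote}
\emph{Is there a function $f$ such that every LP-type problem of dimension $d$ has a nondegenerate refinement of dimension at most $f(d)$?}
\end{quote}
We prove that the answer is no, already for $d=2$. In dimension one no increase is ever needed.

\paragraph{Hypercube partitions.}
Our starting point is a theorem of Brise and G\"artner \cite{BG}: nondegenerate violator spaces are the same thing as partitions of the hypercube into subcubes. Breaking ties therefore means cutting the sets of equal value into subcubes, and the new dimension is the largest size of the bottom vertex of a subcube. An LP-type problem results precisely if the subcubes can be ordered compatibly with inclusion. All our results are proved in this language.

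\paragraph{The Tower Problem.}
Start with the empty set $H_0$, and let $H_k$ be the set of all $0/1$-vectors whose coordinates are indexed by $H_{k-1}$. Given $G\subseteq H_k$, pass to the set of coordinates on which $G$ is not constant. This is a subset of $H_{k-1}$, so the step can be repeated. The value of $G$ is the number of steps it takes to reach the empty set.

We will see that this is an LP-type problem of dimension two, and that the smallest dimension of a nondegenerate refinement is exactly $k$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:exact}). The case $k=3$ is the square from above, and $k=5$, with $65536$ constraints, exceeds the factor $2$.

\paragraph{Cyclic tie-breaking.}
Violator spaces \cite{GMRS} dispense with the order on the values and may contain cycles. This freedom makes an unbounded difference: for every $k$, the Tower Problem can be refined to a nondegenerate violator space of dimension three (Theorem~\ref{thm:cyclic}).

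\paragraph{An upper bound.}
Clarkson's algorithm \cite{C95}, in the form analyzed in \cite{BG}, makes progress because every nonempty set of violators meets the optimal basis. We use the same fact to show that dimension $1+d^2\ln(en/d)$ suffices for every problem with $n$ constraints (Theorem~\ref{thm:upper}). We are not aware of an earlier general bound below the trivial $n$. Our lower bound grows like $d\log^*(n/d)$, and we do not determine the exact rate.

\paragraph{Related constructions.}
The step from $H_{k-1}$ to $H_k$ is Danzer's construction $2^{\mathcal K}$ from the theory of abstract polytopes; see \cite[Section~8D]{McS} and \cite{DS}. What we add is that it preserves LP-type dimension two. Inductive constructions of a similar spirit yield flag complexes that have no induced squares but have homology in high degree \cite{JS,O,CKV}. The idea of a topological obstruction to refinement is Matou\v{s}ek's \cite{M09}. Our Lemma~\ref{lem:parity} is a special case of the discrete Morse inequalities \cite{F} and is close to Wegner's work on collapsibility \cite{W}; we give a direct proof. The counting in Section~\ref{sec:upper} is a halving argument in the tradition of \cite{L,Y}.

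\section{Prerequisites}

We write $G+h$ for $G\cup\{h\}$ and $G-h$ for $G\setminus\{h\}$.

\subsection{LP-type Problems}

\begin{definition}
An \emph{LP-type problem} $(H,w)$ consists of a finite set $H$ and a map $w$ from $2^H$ to a linearly ordered set such that, for all $F\subseteq G\subseteq H$ and $h\in H$:

\smallskip
\begin{tabular}{ll}
Monotonicity: & $w(F)\le w(G)$;\\
Locality: & if $w(F)=w(G)<w(G+h)$, then $w(F)<w(F+h)$.
\end{tabular}

\smallskip\noindent
The set of \emph{violators} of $G$ is $\V(G):=\{h\in H\mid w(G+h)>w(G)\}$. A \emph{basis of $G$} is an inclusion-minimal $B\subseteq G$ with $w(B)=w(G)$. The \emph{dimension} is the largest size of a basis of any set.
\end{definition}

\begin{lemma}[\cite{GMRS}]\label{lem:basic}
In every LP-type problem the following hold.
\begin{enumerate}
\item[\emph{(i)}] If $A\cap\V(G)=\emptyset$, then $w(G\cup A)=w(G)$.
\item[\emph{(ii)}] If $F\subseteq G$ and $w(F)=w(G)$, then $\V(F)=\V(G)$.
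\item[\emph{(iii)}] If $\V(F)=\V(G)$, then $w(F)=w(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii), locality gives $\V(G)\subseteq\V(F)$ and monotonicity gives the reverse inclusion. For (i), add the elements of $A$ one at a time and apply (ii) after each step. In (iii), both values equal $w(H\setminus\V(F))$ by (i).
\end{proof}

\begin{definition}
An LP-type problem is \emph{nondegenerate} if every set has exactly one basis. An LP-type problem $(H,w')$ is a \emph{refinement} of $(H,w)$ if $w(F)<w(G)$ implies $w'(F)<w'(G)$ for all $F,G\subseteq H$.
\end{definition}

In \cite{M95,MS}, nondegeneracy means that distinct bases have distinct values, which is a stronger condition. Our lower bounds hold under the weaker condition, and the LP-type refinements that we construct satisfy the stronger one.

\subsection{Violator Spaces and Hypercube Partitions}

A \emph{violator space} $(H,\V)$ is a finite set $H$ with a map $\V:2^H\to2^H$ such that $G\cap\V(G)=\emptyset$ for all $G$, and $\V(G)=\V(F)$ whenever $F\subseteq G$ and $G\cap\V(F)=\emptyset$. A basis of $G$ is a minimal $B\subseteq G$ with $\V(B)=\V(G)$. Dimension and nondegeneracy are defined as before. By Lemma~\ref{lem:basic}, the violators of an LP-type problem form a violator space with the same bases.

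\begin{lemma}[Observation 22 in \cite{GMRS}; see also \cite{BG}]\label{lem:hit}
In a violator space, let $F\subseteq G$ and $G\cap\V(F)\ne\emptyset$. Then $\V(F)$ intersects every basis of $G$.
\end{lemma}

For $B\subseteq T\subseteq H$, the \emph{interval} $[B,T]$ is the family $\{G\mid B\subseteq G\subseteq T\}$. We call $B$ its \emph{bottom} and $T$ its \emph{top}. A \emph{hypercube partition} is a partition of $2^H$ into intervals.

\begin{theorem}[Section 4 of \cite{BG}]\label{thm:BG}
In a nondegenerate violator space, the classes of sets with equal violators form a hypercube partition. Conversely, every hypercube partition arises in this way, from the nondegenerate violator space defined by $\V(G):=H\setminus T$ for $G\in[B,T]$. The basis of $G\in[B,T]$ is $B$.
\end{theorem}

\begin{definition}
The \emph{dimension} of a hypercube partition $\PP$ is the largest size of a bottom. We say that $\PP$ \emph{fits} $w$ if $w$ is constant on each interval. We call $\PP$ \emph{acyclic} if its intervals can be linearly ordered so that, for $F\subseteq G$, the interval of $F$ never comes later than the interval of $G$.
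\end{definition}

\begin{lemma}\label{lem:translate}
An LP-type problem $(H,w)$ has a nondegenerate refinement of dimension $D$ if and only if some acyclic hypercube partition of dimension $D$ fits $w$.
\end{lemma}
\begin{proof}
Given a nondegenerate refinement $w'$, take the partition of Theorem~\ref{thm:BG}. By Lemma~\ref{lem:basic}(iii), $w'$ is constant on each interval, and hence so is $w$. Sort the intervals by $w'$, breaking ties arbitrarily. If $F\subseteq G$ lie in different intervals, then $w'(F)<w'(G)$ by Lemma~\ref{lem:basic}(ii). So the partition is acyclic.

Conversely, given the ordered partition, let $w'(G)$ be the pair consisting of $w(G)$ and the position of the interval of $G$. Compare pairs lexicographically. Then $w'$ is monotone and keeps the strict inequalities of $w$. Two sets have the same $w'$-value exactly if they share an interval. Hence the violators of $G\in[B,T]$ are the elements outside $T$, which gives locality, and $B$ is the only basis of $G$. Distinct bases have distinct values.
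\end{proof}

\section{The Tower Problem}

\subsection{The Construction}

Let $H_0:=\emptyset$ and $H_k:=\{0,1\}^{H_{k-1}}$ for $k\ge1$. The sizes of $H_1,H_2,\ldots$ are $1,2,4,16,65536,\ldots$. The elements of $H_k$ are called \emph{points}, and those of $H_{k-1}$ are their \emph{coordinates}. For points $x,y$, let $x\triangle y$ be the set of coordinates in which they differ. For $G\subseteq H_k$, let $\Delta(G)\subseteq H_{k-1}$ be the set of coordinates on which $G$ is not constant. Then
\begin{equation}\label{eq:anchor}
\Delta(G)=\bigcup_{y\in G}x\triangle y\qquad\text{for every }x\in G.
\end{equation}

\begin{definition}
The \emph{Tower Problem} $(H_k,w_k)$ is given by $w_k(\emptyset):=0$ and
\[
w_k(G):=1+w_{k-1}(\Delta(G))\qquad\text{for }\emptyset\ne G\subseteq H_k .
\]
\end{definition}

The values lie in $\{0,\ldots,k\}$. Only the empty set has value $0$, and the sets of value $1$ are the singletons.

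We also need a family of distinguished sets. For $x\in H_k$ and $C\subseteq H_{k-1}$, consider the subcube
\[
Q(x,C):=\{y\in H_k\mid x\triangle y\subseteq C\}.
\]
The only \emph{flat} of $H_0$ is $\emptyset$. The flats of $H_k$ are $\emptyset$ and the subcubes $Q(x,C)$ for which $C$ is a flat of $H_{k-1}$. The \emph{rank} of a flat is its value. Since $\Delta(Q(x,C))=C$, the rank of $Q(x,C)$ exceeds that of $C$ by one. A \emph{flag} is a chain of flats $\emptyset=C_0\subset C_1\subset\dots\subset C_k=H_k$ in which $C_i$ has rank $i$. Flags exist: a flag $(C_i)$ of $H_{k-1}$ and a point $x$ give the flag $\emptyset\subset Q(x,C_0)\subset\dots\subset Q(x,C_{k-1})$.

\begin{lemma}\label{lem:tower}
For every $k\ge0$ the following statements hold.
\begin{enumerate}
\item[\emph{(i)}] $(H_k,w_k)$ is an LP-type problem.
\item[\emph{(ii)}] Its dimension is at most two.
\item[\emph{(iii)}] Every flat $C$ satisfies $\V(C)=H_k\setminus C$. In particular, nested flats of equal rank coincide.
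\item[\emph{(iv)}] Between nested flats of ranks $i-1$ and $i+1$ there are exactly two flats of rank $i$.
\end{enumerate}
\end{lemma}

Part (ii) rests on a small observation.

\begin{claim}\label{claim:two}
If $u,v\in\Delta(G)$, then some two points of $G$ differ in both $u$ and $v$.
\end{claim}
\begin{proof}
Take $x,y\in G$ with $x_u\ne y_u$. If $x_v\ne y_v$, we are done. Otherwise some $z\in G$ differs from both of them in $v$, and $z$ differs from one of them in $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tower}]
All parts are proved by induction on $k$, and the case $k=0$ is trivial.

\smallskip\noindent\textbf{Proof of (i).}
Monotonicity is inherited from $w_{k-1}$, because $\Delta$ is monotone. Locality follows from the stronger statement
\begin{equation}\label{eq:strong}
F\subseteq G,\ w_k(F)=w_k(G)\quad\Longrightarrow\quad w_k(F\cup A)=w_k(G\cup A)\ \text{ for all }A\subseteq H_k .
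\end{equation}
If $F=\emptyset$, then $G=\emptyset$ and (\ref{eq:strong}) is clear. Otherwise fix $x\in F$ and put $A':=\bigcup_{y\in A}x\triangle y$. By (\ref{eq:anchor}),
\[
\Delta(F\cup A)=\Delta(F)\cup A',\qquad \Delta(G\cup A)=\Delta(G)\cup A'.
\]
The sets $\Delta(F)\subseteq\Delta(G)$ have the same value, so the induction hypothesis applies to them and $A'$.

\smallskip\noindent\textbf{Proof of (ii).}
We show that every $G$ has a subset of size at most two with the same value. We may assume $|G|\ge2$, so $\Delta(G)\neq\emptyset$. By induction there are $u,v\in\Delta(G)$, possibly equal, with $w_{k-1}(\{u,v\})=w_{k-1}(\Delta(G))$. Claim~\ref{claim:two} gives a pair $B\subseteq G$ with $\{u,v\}\subseteq\Delta(B)\subseteq\Delta(G)$. Hence $w_k(B)=w_k(G)$.

\smallskip\noindent\textbf{Proof of (iii).}
The case $C=\emptyset$ is clear. Let $C=Q(x,C')$ and $h\notin C$. Then $\Delta(C+h)$ contains $C'$ and at least one further coordinate. By induction this coordinate violates $C'$, so $w_k(C+h)>w_k(C)$.

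\smallskip\noindent\textbf{Proof of (iv).}
Let $i=1$. A flat of rank two is a subcube with a single free coordinate. It has two points, and the flats of rank one are the singletons. For $i>1$, choose a point $x$ in the smaller flat. The map $C'\mapsto Q(x,C')$ is an order isomorphism from the flats of $H_{k-1}$ to the flats of $H_k$ that contain $x$, and it raises ranks by one. The statement follows by induction.
\end{proof}

\subsection{A Parity Argument}

Let $\U\subseteq2^H$ be closed under taking supersets. A \emph{$k$-chain} is a formal sum, modulo $2$, of $k$-element members of $\U$. We identify it with the family of its terms. For a sequence of elements of $H$, let $\langle x_1,\ldots,x_m\rangle$ denote the set $\{x_1,\ldots,x_m\}$ if the $x_i$ are distinct and this set is in $\U$. In all other cases the symbol stands for $0$.

The \emph{boundary} of $G\in\U$ is the sum of those sets $G-g$, $g\in G$, that belong to $\U$. We extend this linearly to chains and denote it by $\partial$. For every sequence,
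\begin{equation}\label{eq:boundary}
\partial\langle x_1,\ldots,x_m\rangle=\sum_{i=1}^m\langle x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_m\rangle .
\end{equation}
Indeed, if the underlying set is not in $\U$, all terms vanish. If $x_i=x_j$ for some $i\neq j$, the terms $i$ and $j$ cancel and the others vanish. Applying (\ref{eq:boundary}) twice gives $\partial\partial=0$. A chain $z$ with $\partial z=0$ is a \emph{cycle}.

Given a coloring of $H$ with colors $1,\ldots,k$, a set is \emph{rainbow} if it has exactly one element of each color.

\begin{definition}
A \emph{$k$-obstruction} for $\U$ consists of a coloring with $k$ colors under which all rainbow sets are in $\U$, and a $k$-cycle with an odd number of rainbow members.
\end{definition}

\begin{lemma}\label{lem:parity}
Suppose that $\U$ has a $k$-obstruction. Let $\PP$ be an acyclic hypercube partition in which every interval is contained in $\U$ or disjoint from $\U$. Then $\PP$ contains an interval $[B,B]$ with $|B|=k$.
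\end{lemma}
\begin{proof}
Call a $k$-cycle \emph{odd} if it has an odd number of rainbow members. A set of size $k+1$ has either zero or two rainbow subsets, and these are in $\U$. So adding the boundary of a $(k+1)$-chain to an odd cycle gives another odd cycle.

Fix an order of the intervals that witnesses acyclicity. Choose an odd cycle $z$ for which the last interval $I=[B,T]$ containing a member of $z$ comes as early as possible. Note that $I\subseteq\U$. If $B=T$, then $B$ is a member of $z$, and we are done. Otherwise pick $v\in T\setminus B$ and form the odd cycle
\[
z':=z+\sum_{G\in z\cap I,\ v\notin G}\partial(G+v).
\]
Each $G+v$ in this sum is in $I$, so no member of $z'$ lies in an interval later than $I$. The only member of $\partial(G+v)$ that avoids $v$ is $G$. Therefore all members of $z'\cap I$ contain $v$.

Suppose that there is some $G\in z'\cap I$. Then $G-v\in I\subseteq\U$. Since $\partial z'=0$, the set $G-v$ is contained in a second member $G'\ne G$ of $z'$, and necessarily $v\notin G'$. The interval of $G'$ is not earlier than $I$, because $G'\supseteq G-v$, and we have seen that it is not later. So $G'$ is a member of $z'\cap I$ that avoids $v$, which is impossible.

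Thus all members of $z'$ lie in intervals earlier than $I$. This contradicts the choice of $z$.
\end{proof}

It remains to find an obstruction in the Tower Problem. It comes from summing over all flags.

\begin{lemma}\label{lem:obstruction}
For $k\ge1$, the family $\U_k:=\{G\subseteq H_k\mid w_k(G)=k\}$ has a $k$-obstruction.
\end{lemma}
\begin{proof}
Fix a flag $F_0\subset\dots\subset F_k$, and give color $i$ to the points of $F_i\setminus F_{i-1}$.

Let $x_1,\ldots,x_k$ have colors $1,\ldots,k$, and put $G_i:=\{x_1,\ldots,x_i\}\subseteq F_i$. We show by induction on $i$ that $w_k(G_i)=i$. If $w_k(G_{i-1})=i-1$, then Lemmata~\ref{lem:basic}(ii) and \ref{lem:tower}(iii) give
\[
x_i\in H_k\setminus F_{i-1}=\V(F_{i-1})=\V(G_{i-1}).
\]
Hence $i\le w_k(G_i)\le w_k(F_i)=i$. So every rainbow set is in $\U_k$.

In each nonempty flat $C$ choose a point $r(C)$ of largest color, and define
\[
z:=\sum_{\text{flags }(C_0,\ldots,C_k)}\langle r(C_1),\ldots,r(C_k)\rangle .
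\]
We evaluate $\partial z$ by (\ref{eq:boundary}). If $r(C_k)$ is omitted, the remaining points lie in $C_{k-1}$. They have value less than $k$, so the term is $0$. If $r(C_i)$ is omitted for some $i<k$, the term does not depend on $C_i$. By Lemma~\ref{lem:tower}(iv), the flags come in pairs that differ only in $C_i$, so these terms cancel. Thus $z$ is a cycle.

Along a flag, the colors of $r(C_1),\ldots,r(C_k)$ do not decrease. The flag therefore contributes a rainbow set exactly if $r(C_i)$ has color $i$ for every $i$. This holds for the flag $(F_i)$. Conversely, it implies $C_i\subseteq F_i$, and then $C_i=F_i$ by Lemma~\ref{lem:tower}(iii). So $z$ has exactly one rainbow member.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge2$, the Tower Problem $(H_k,w_k)$ is an LP-type problem of dimension two, and each of its nondegenerate refinements has dimension at least $k$.
\end{theorem}
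\begin{proof}
The dimension is at most two by Lemma~\ref{lem:tower}. It is not smaller, since $H_k$ has value $k$ while singletons have value $1$. By Lemma~\ref{lem:translate}, a nondegenerate refinement gives an acyclic partition of the same dimension that fits $w_k$. Each of its intervals is contained in $\U_k$ or disjoint from it. By Lemmata~\ref{lem:obstruction} and \ref{lem:parity}, some bottom has size $k$.
\end{proof}

The theorem does not depend on the fine print of the definitions. Permitting the value $-\infty$ in the refinement changes nothing, since only the empty set could receive it. One may also require unique bases only for sets whose size is at least the new dimension $D$, as in \cite{BG,CGLS}. If $D<k$, every class that contains a $k$-element set is then still an interval, and the proof of Lemma~\ref{lem:parity} needs this for no other class.

Below, $\log^*x$ is the number of times $\log_2$ has to be applied to $x$ to reach a value of at most $1$.

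\begin{corollary}\label{cor:product}
Let $n\ge d\ge2$ and $m:=\lfloor d/2\rfloor$. Some LP-type problem of dimension at most $d$ with at most $n$ constraints has no nondegenerate refinement of dimension less than $m\log^*(n/m)$.
\end{corollary}
\begin{proof}
For $k:=\log^*(n/m)\ge1$ we have $|H_k|<n/m$. Take $m$ disjoint copies of $H_k$, and let the value of a set be the sum of its values in the copies. Nested sets of equal value have equal values in every copy. So this is an LP-type problem by (\ref{eq:strong}), and its dimension is at most $2m$.

Let $\U$ be the family of sets of value $mk$. Use Lemma~\ref{lem:obstruction} in each copy, with disjoint sets of colors, and let $z_1,\ldots,z_m$ be the cycles. All rainbow sets are in $\U$. Let $z$ be the sum of all unions $G_1\cup\dots\cup G_m$ with $G_j\in z_j$. The part of $\partial z$ that deletes a point of copy $j$ vanishes because $\partial z_j=0$. The number of rainbow members of $z$ is a product of odd numbers. This is an $mk$-obstruction, and Lemmata~\ref{lem:translate} and \ref{lem:parity} apply as before.
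\end{proof}

\section{Cyclic Refinements}

We now drop acyclicity and construct a hypercube partition of dimension three that fits $w_k$, for every $k$. The construction climbs the tower one level at a time. At each level it only has to deal with the ordinary three-dimensional cube.

Call a subset of $\{0,1\}^3$ \emph{spanning} if it is not contained in a facet of the cube, that is, if it is non-constant in all three coordinates.

\begin{lemma}\label{lem:cube}
The spanning subsets of $\{0,1\}^3$ can be partitioned into intervals whose bottoms have at most three elements.
\end{lemma}
\begin{proof}
Let $p=000$ and $q=111$. Let $b_1,b_2,b_3$ be the unit vectors, and let $a_i$ be the point opposite to $b_i$. Indices are taken modulo $3$. The six facets are
\[
\{p,a_i,b_{i+1},b_{i+2}\}\quad\text{and}\quad\{q,b_i,a_{i+1},a_{i+2}\},\qquad i=1,2,3.
\]
We use the following intervals $[B,T]$, where $i$ ranges over $1,2,3$.
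\[
\begin{array}{l|l|l}
 & B & T\setminus B\\ \hline
I_1 & a_1,a_2,a_3 & b_1,b_2,b_3,p,q\\
I_2(i) & a_i,b_i & a_{i+1},b_{i+1},b_{i+2},p,q\\
I_3(i) & a_i,a_{i+1},b_{i+1} & b_{i+2},p,q\\
I_4(i) & a_i,a_{i+1},p & b_{i+2},q\\
I_5(i) & a_i,p,q & b_{i+1},b_{i+2}\\
I_6(i) & b_{i+1},b_{i+2},q & a_i\\
I_7 & b_1,b_2,b_3 & p,q\\
I_8(i) & b_i,p,q & b_{i+1}\\
I_9 & p,q & \text{none}
\end{array}
\]
No bottom lies in a facet, so all sets in these intervals are spanning. Let $G$ be spanning. We check that $G$ is in exactly one interval, according to which of the points $a_i$ it contains.

\smallskip\noindent\emph{All three.} Then $G\in I_1$, and no other top contains $G$.

\smallskip\noindent\emph{Exactly $a_i$ and $a_{i+1}$.} Only $I_2(i)$, $I_3(i)$ and $I_4(i)$ can contain $G$. If $b_i\in G$, only $I_2(i)$ does. If $b_i\notin G$ and $b_{i+1}\in G$, only $I_3(i)$ does. Otherwise $G-p$ lies in a facet, so $p\in G$, and only $I_4(i)$ contains $G$.

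\smallskip\noindent\emph{Exactly $a_i$.} Only $I_2(i)$, $I_5(i)$ and $I_6(i)$ can contain $G$. If $b_i\in G$, only $I_2(i)$ does. Otherwise $G-q$ lies in a facet, so $q\in G$. If also $p\in G$, only $I_5(i)$ contains $G$. If $p\notin G$, then $G=\{a_i,b_{i+1},b_{i+2},q\}$, since both $\{a_i,b_{i+1},q\}$ and $\{a_i,b_{i+2},q\}$ lie in facets. This set is only in $I_6(i)$.

\smallskip\noindent\emph{None.} Only intervals of types $6$ to $9$ can contain $G$. If $G$ contains all three unit vectors, only $I_7$ does. If it contains exactly $b_{i+1}$ and $b_{i+2}$, then $q\in G$. In that case $G$ is only in $I_6(i)$ if $p\notin G$, and only in $I_8(i+1)$ if $p\in G$. If $G$ contains at most one unit vector, it must contain $p$ and $q$. It is then the bottom of some $I_8(i)$ or of $I_9$, and lies in no other interval.
\end{proof}

This partition is cyclic: the bottom of $I_8(i+1)$ is contained in the top of $I_8(i)$ for every $i$. To transport it to the tower, we pull it back along a projection.

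\begin{lemma}\label{lem:pullback}
Let $\pi:X\to Y$ be a map between finite sets, and let $B\subseteq T\subseteq Y$. The family $\{G\subseteq X\mid\pi(G)\in[B,T]\}$ can be partitioned into intervals whose bottoms have size $|B|$.
\end{lemma}
\begin{proof}
Order $X$ linearly. For $G$ in the family and $b\in B$, let $x_b$ be the first element of $G\cap\pi^{-1}(b)$. The sets $G$ with prescribed $(x_b)_{b\in B}$ form an interval. Its bottom is $\{x_b\mid b\in B\}$. Its top is obtained from $\pi^{-1}(T)$ by deleting, for each $b\in B$, the elements of $\pi^{-1}(b)$ that precede $x_b$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
For every $k$, some hypercube partition of dimension at most three fits $w_k$. Hence there is a nondegenerate violator space on $H_k$ of dimension at most three in which the basis $B$ of any set $G$ satisfies $w_k(B)=w_k(G)$. For $k\ge3$, dimension two is impossible.
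\end{theorem}
\begin{proof}
We use induction on $k$, starting with $\PP_0=\{[\emptyset,\emptyset]\}$. Suppose that $\PP_{k-1}$ has been constructed. In $\PP_k$, each set with at most one point forms an interval by itself.

If $G\subseteq H_k$ has at least two points, then $\Delta(G)$ is nonempty and lies in a unique interval $[B,T]$ of $\PP_{k-1}$. Here $B\ne\emptyset$, because $w_{k-1}(B)=w_{k-1}(\Delta(G))>0$. Write $B=\{u_1,u_2,u_3\}$, with repetitions if necessary, and let $\pi(x):=(x_{u_1},x_{u_2},x_{u_3})$. The subcubes of the form $Q(x,T)$ partition $H_k$. The condition $\Delta(G)\subseteq T$ says that $G$ lies in one of them, and the condition $B\subseteq\Delta(G)$ says that $\pi(G)$ is spanning.

Thus the sets with at least two points are partitioned into the families
\[
\{G\subseteq X\mid \pi(G)\text{ is spanning}\},
\]
one for each $[B,T]\in\PP_{k-1}$ with $B\neq\emptyset$ and each subcube $X$ of the form $Q(x,T)$. On such a family, $w_k$ has the constant value $1+w_{k-1}(B)$. By Lemmata~\ref{lem:cube} and \ref{lem:pullback}, the family splits into intervals with bottoms of size at most three. This defines $\PP_k$, and Theorem~\ref{thm:BG} turns it into a violator space.

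Finally, let $k\ge3$ and take a flat of rank three. It is a square, and its subsets of value three are those that contain a diagonal. In a partition of dimension at most two that fits $w_k$, any three corners would lie in an interval whose bottom is the diagonal among them. Then each diagonal would be the bottom of an interval containing the whole square. These two intervals would not be disjoint.
\end{proof}

\section{An Upper Bound}\label{sec:upper}

Acyclic partitions can be obtained by questioning an unknown set $X\subseteq H$. A \emph{strategy} repeatedly asks whether some element $h$ is in $X$, where $h$ depends only on the previous answers and has not been asked about before. Let $P$ be the set of elements with answer yes, and let $A$ be $H$ minus the elements with answer no. At any time, the sets consistent with the answers form the interval $[P,A]$.

\begin{lemma}\label{lem:strategy}
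If a strategy never receives more than $D$ positive answers, then its final intervals form an acyclic hypercube partition of dimension at most $D$.
\end{lemma}
\begin{proof}
Every set leads to exactly one final interval, whose bottom is the set of elements with answer yes. Order these intervals lexicographically by their sequences of answers, with no before yes. Suppose that $F\subseteq G$ lead to different intervals. At the first question that separates them, $F$ answers no and $G$ answers yes. So the interval of $F$ is the earlier one.
\end{proof}

The simplest strategy already shows that Theorem~\ref{thm:main} is tight.

\begin{corollary}\label{cor:exact}
The smallest dimension of a nondegenerate refinement of $(H_k,w_k)$ is exactly $k$.
\end{corollary}
\begin{proof}
Ask about an element of $A\cap\V(P)$ as long as there is one. Each positive answer increases $w_k(P)$, so there are at most $k$ of them. At the end, $w_k(P)=w_k(A)$ by Lemma~\ref{lem:basic}(i), so the partition fits $w_k$. Lemmata~\ref{lem:strategy} and \ref{lem:translate} give a refinement of dimension at most $k$. The lower bound is Theorem~\ref{thm:main}; it is trivial for $k\le1$.
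\end{proof}

In general a problem has many values, and the questions must be chosen with more care. In Clarkson's algorithm, Lemma~\ref{lem:hit} shows that some basis element is among the violators in many rounds. We use it to find a basis element that lies in many of the violator sets which are still possible. Define the \emph{rivals} of the current state by
\[
\mathcal R(P,A):=\{\V(G)\mid G\in[P,A]\}\setminus\{\V(A)\}.
\]
The strategy is Algorithm~\ref{alg}. All ties in it are broken by a fixed rule.

\medskip
\begin{algorithm}[H]
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{Violator space $(H,\V)$ and an unknown set $X\subseteq H$}
\Output{An interval containing $X$ on which $\V$ is constant}
\BlankLine
$P\leftarrow\emptyset$; $A\leftarrow H$\;
\While{$\mathcal R(P,A)\ne\emptyset$}{
  $B\leftarrow$ a basis of $A$\;
  $h\leftarrow$ an element of $B$ that lies in the largest number of rivals\;
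  \eIf{$h\in X$}{$P\leftarrow P+h$\;}{$A\leftarrow A-h$\;}
}
\Return{$[P,A]$}
\caption{\texttt{Rivals}$(H,\V)$\label{alg}}
\end{algorithm}
\medskip

\begin{theorem}\label{thm:upper}
Let $(H,\V)$ be a violator space of dimension $d\ge1$ with $|H|=n$. There is an acyclic hypercube partition of dimension at most
\[
1+d^2\ln(en/d)
\]
such that $\V$ is constant on each interval. In particular, every LP-type problem of dimension $d$ with $n$ constraints has a nondegenerate refinement of at most this dimension. For $d=1$, dimension one suffices.
\end{theorem}
\begin{proof}
Consider a round with $N\ge1$ rivals, and let $\V(G)$ with $G\in[P,A]$ be one of them. Since $\V(G)\ne\V(A)$, locality gives $A\cap\V(G)\neq\emptyset$. By Lemma~\ref{lem:hit}, $\V(G)$ intersects $B$. As $|B|\le d$, the element $h$ lies in at least $N/d$ rivals. No rival meets $P$, so $h\in A\setminus P$. The question is therefore a new one, and the algorithm terminates.

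The number of rivals is one less than the number of distinct violator sets on $[P,A]$. It does not increase when the interval shrinks. After a positive answer, $A$ is unchanged and every remaining $G$ contains $h$, so $h\notin\V(G)$. Hence at most $(1-1/d)N$ rivals are left.

Every violator set is the violator set of a basis. So initially there are at most $\sum_{i\le d}\binom ni\le(en/d)^d$ rivals. Suppose that there are $t\ge1$ positive answers. Just before the last one there is still a rival, and so
\[
1\le e^{-(t-1)/d}\,(en/d)^d,\qquad\text{that is,}\qquad t\le1+d^2\ln(en/d).
\]
For $d=1$, the first positive answer removes all rivals, so $t\le1$. Lemma~\ref{lem:strategy} now gives the partition. If $\V$ comes from an LP-type problem $(H,w)$, the partition fits $w$ by Lemma~\ref{lem:basic}(iii), and Lemma~\ref{lem:translate} gives the refinement.
\end{proof}

\section{Conclusion}

The dimension needed to remove degeneracy from an LP-type problem is not bounded by any function of the original dimension. Results that assume nondegeneracy therefore cannot be extended to all LP-type problems by refinement with a loss that depends on $d$ alone. For $n\ge d\ge2$, the worst case lies between $\lfloor d/2\rfloor\log^*(n/d)$ and $1+d^2\ln(en/d)$.

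Two questions remain open. The first is the true growth in $n$, already for $d=2$. The second is whether every violator space of dimension $d$ can be refined to a nondegenerate \emph{violator space} whose dimension depends only on $d$. Theorem~\ref{thm:cyclic} shows that the Tower Problem is no counterexample to this.

\begin{thebibliography}{99}
\small

\bibitem{BG} Y.~Brise and B.~G\"artner. Clarkson's algorithm for violator spaces. \emph{Comput. Geom.} 44:70--81, 2011. arXiv:0906.4706.

\bibitem{C95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42:488--499, 1995.

\bibitem{CGLS} K.~L. Clarkson, B.~G\"artner, J.~Lengler, and M.~Szedl\'ak. Random sampling with removal. arXiv:1512.04226.

\bibitem{CKV} A.~Constantinescu, T.~Kahle, and M.~Varbaro. Linear syzygies, flag complexes, and regularity. \emph{Collect. Math.} 67:357--362, 2016.

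\bibitem{DS} A.~Duke and E.~Schulte. Cube-like polytopes and complexes. arXiv:1211.4046.

\bibitem{F} R.~Forman. Morse theory for cell complexes. \emph{Adv. Math.} 134:90--145, 1998.

\bibitem{GMRS} B.~G\"artner, J.~Matou\v{s}ek, L.~R\"ust, and P.~\v{S}kovro\v{n}. Violator spaces: structure and algorithms. \emph{Discrete Appl. Math.} 156:2124--2141, 2008.

\bibitem{GW} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} 25:569--590, 2001.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\k{a}tkowski. Hyperbolic Coxeter groups of large dimension. \emph{Comment. Math. Helv.} 78:555--583, 2003.

\bibitem{L} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Mach. Learn.} 2:285--318, 1988.

\bibitem{M95} J.~Matou\v{s}ek. On geometric optimization with few violated constraints. \emph{Discrete Comput. Geom.} 14:365--384, 1995.

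\bibitem{M09} J.~Matou\v{s}ek. Removing degeneracy in LP-type problems revisited. \emph{Discrete Comput. Geom.} 42:517--526, 2009.

\bibitem{MS} J.~Matou\v{s}ek and P.~\v{S}kovro\v{n}. Removing degeneracy may require a large dimension increase. \emph{Theory Comput.} 3:159--177, 2007.

\bibitem{McS} P.~McMullen and E.~Schulte. \emph{Abstract Regular Polytopes}. Cambridge University Press, 2002.

\bibitem{O} D.~Osajda. A construction of hyperbolic Coxeter groups. \emph{Comment. Math. Helv.} 88:353--367, 2013.

\bibitem{SW} M.~Sharir and E.~Welzl. A combinatorial bound for linear programming and related problems. In \emph{Proc. 9th STACS}, LNCS 577, pages 569--579, 1992.

\bibitem{W} G.~Wegner. $d$-collapsing and nerves of families of convex sets. \emph{Arch. Math.} 26:317--321, 1975.

\bibitem{Y} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.} 43:441--466, 1991.

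\end{thebibliography}

\end{document}
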